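# Effective Dark Matter Model with Arbitrary Coefficients: Relic Density, LZ and the Minimum Recoil Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The LZ experiment now strongly constrains dark matter interactions that reach nuclei only through a lepton loop. These constraints can be weakened by tuning other operators against the loop. We show that the cancellation is never complete, and we bound what is left. For a singlet Dirac fermion or complex scalar, with all operators up to dimension six present and generation-independent quark currents, the nuclear recoil rate is bounded below by a positive-definite function of the vector couplings to quarks and charged leptons. Allowing five signal events in LZ, and taking the three lepton couplings to have one sign, we obtain $\sigma_e<3\times10^{-46}\,{\rm cm^2}\,(m/100\,{\rm GeV})$ for vector-current scattering on electrons at $m\ge100$ GeV, for any values of the other coefficients. This is four to five orders of magnitude below the best solar-capture limit we know of, for masses up to 1 TeV. Combining the bound with the relic density gives limits on the mass that survive fine tuning.

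## I. Introduction

If dark matter (DM) is a thermal relic, its abundance fixes how strongly it annihilates into Standard Model (SM) particles. The same interactions should make it scatter in underground detectors. With 4.2 tonne-years of data, LZ finds no excess in its standard window and excludes a spin-independent cross section of $2.2\times10^{-48}\,{\rm cm^2}$ at 40 GeV [2].

Zhang, Cao, Chen and Li [1] related annihilation to scattering through gauge-invariant dimension-six operators. For a fermion they found $m\gtrsim1$ TeV with one operator at a time. The limit fell to 250 GeV when three operators with unit coefficients could interfere. This leaves open how small the rate can be when the coefficients are arbitrary.

For quark couplings much is known. Rates have been minimized over DM–nucleon couplings [3], the isotopes of xenon are known to prevent an exact proton–neutron cancellation [4], and the effect of the neutron skin has been studied [5]. Complete operator bases are available [6]. The global fit of Ref. [7] varies fourteen operators, but omits the leptonic ones.

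Lepton couplings induce nuclear scattering through a photon [8–10], and this continues to give strong limits [11]. However, the loop is renormalized by a quark operator with a free coefficient, so those limits depend on a boundary condition [12]. The closest work to ours is that of Koechler and Di Mauro [13]. In an $L_\mu-L_e$ model they tune the kinetic mixing to cancel the loop at a momentum transfer of 40 MeV, and they keep its momentum dependence in the remaining rate. They treat three chosen values of the mixing. We know of no lower bound valid for all values of the other couplings, and deriving one is the purpose of this paper.

We consider a singlet $D$ of mass $m$ that carries a conserved number, with current $j^\mu$:

$$
\mathcal L_{\rm eff}=\mathcal L_{\rm SM}+j^\mu\Big(\sum_\psi C_\psi\,\bar\psi\gamma_\mu\psi+C_H\,H^\dagger i\overleftrightarrow D_\mu H\Big)+\dots \tag{1}
$$

Here $\psi$ runs over the chiral SM multiplets. The dots stand for the free Lagrangian of $D$ and all its other number-conserving operators up to dimension six. Quark currents are generation independent, as in Ref. [1]. Lepton currents need not be.

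Section II states the bound. Sections III, IV and V apply it to fermion, scalar and vector DM, and Sec. VI concludes. The derivations are in the appendices.

## II. General aspects of dark matter scattering

Below the weak scale, $j^\mu$ couples to the vector current $\bar f\gamma_\mu f$ with a strength $c_f$. At tree level,

$$
c_f=\tfrac12(C_{f_L}+C_{f_R})+C_H\,(T_3^f-2Q_f\sin^2\theta_W). \tag{2}
$$

The quark part can be written as $c_QJ_Q^\mu+c_BJ_B^\mu$, where $J_Q$ and $J_B$ are the hadronic charge and baryon currents, $c_Q=c_u-c_d$ and $c_B=c_u+2c_d$.

Let $F_Q$ and $F_B$ be the normalized, spin-averaged form factors of these currents in a nucleus $(Z,A)$. At momentum transfer $Q$ the coherent amplitude is $ZF_Qf_A$, with

$$
f_A(Q)=c_Q+c_B\,r_A(Q)-L(Q),\qquad r_A=\frac{AF_B}{ZF_Q}. \tag{3}
$$

The lepton loops give

$$
L=\kappa\sum_{l=e,\mu,\tau}c_l\,\big(\Pi_l-\langle\Pi_l\rangle\big),\qquad 
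\Pi_l=6\int_0^1\!dz\,z(1-z)\ln\Big[1+z(1-z)\frac{Q^2}{m_l^2}\Big], \tag{4}
$$

where $\kappa=\alpha/3\pi$. The constants $\langle\Pi_l\rangle$, defined next, fix the renormalization scheme of $c_Q$.

Put $t=\ln Q^2$ and $\bar E=Q^2/2\bar m$, where $\bar m$ is the mean nuclear mass. Let $\epsilon$ be the efficiency and $\eta$ the mean inverse DM speed above the recoil threshold. On a window in $t$, choose a positive weight $h(t)$ with $h\le\epsilon\bar EF_Q^2\eta$ for every isotope. The symbol $\langle\cdot\rangle$ averages over isotopes with their abundances and over $t$ with weight $h$. A bar on $r$ averages over isotopes only. For exposure $\mathcal E$ and local density $\rho$, define

$$
W=\frac{\mathcal E\rho Z^2}{2\pi m}\int h\,dt,\qquad 
\delta_1^2=\langle(r-\bar r)^2\rangle,\qquad 
\delta_2^2=\langle(\bar r-\langle r\rangle)^2\rangle. \tag{5}
$$

We work to first order in the DM couplings, to leading order in the DM velocity, and to one loop in QED.

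**Theorem.** *Let $D$ be a Dirac fermion or a complex scalar described by Eq. (1). Assume an unpolarized halo with the same distribution of $D$ and $\bar D$, and a target with $\delta_1>0$. For all values of the coefficients, the expected number $N$ of recoils satisfies*

$$
N\ge W\big[(c_Q+c_B\langle r\rangle)^2+\delta_1^2c_B^2\big], \tag{6}
$$

$$
N\ge W\frac{\delta_1^2}{\delta_1^2+\delta_2^2}\langle L^2\rangle
\ \ge\ W\frac{\delta_1^2}{\delta_1^2+\delta_2^2}\,\kappa^2c_*^2\,{\rm Var}(t), \tag{7}
$$

*where $c_*$ is the minimum of $|\sum_lc_l\,d\Pi_l/dt|$ over the window. The right side of Eq. (6) and $\langle L^2\rangle$ both vanish only if $c_Q=c_B=c_e=c_\mu=c_\tau=0$.*

For a fermion with a magnetic moment, $c_Q$ includes the contact term that the moment generates. The proof is in Appendix B.

The idea is simple. Since $Q\gg m_e$, the electron loop varies as $\ln Q^2$ across the window, and $c_Q$ can cancel it at one point only. The coupling $c_B$ can imitate part of the slope through the neutron skin, but it then spoils the cancellation from one isotope to the next.

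For xenon we use $37\le Q\le105$ MeV. On this window $c_*\ge0.998|c_e|$ if no two lepton couplings have opposite signs. This covers universal and electron-only couplings, and we assume it below. For other signs, replace $|c_e|$ by $0.998|c_e|-0.2|c_\mu|-0.001|c_\tau|$ whenever this is positive.

Appendix C evaluates Eq. (5) for the LZ exposure. For $m\ge100$ GeV, with couplings in ${\rm GeV}^{-2}$ and $m_{100}=m/100\,{\rm GeV}$, the result is

$$
N\ge\frac{5.4\times10^{11}\,c_e^2}{m_{100}},\qquad 
N\ge\frac{3.3\times10^{14}\times9\,(c_u^2+c_d^2)}{m_{100}}. \tag{8}
$$

The second inequality is quoted for zero magnetic moment. It is a form of the isotope argument of Ref. [4]. The first is new.

To obtain limits we require $N\le N_{\max}=5$. In our acceptance the published LZ limit at 40 GeV corresponds to at most about 2.5 events. The factor of two is an allowance for the different spectral shape. We have not used the LZ likelihood, so the numerical limits are conditional on this choice. Cross-section limits scale as $N_{\max}$ and mass limits as $N_{\max}^{-1/3}$.

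Equation (8) then gives

$$
|c_e|<\frac{m_{100}^{1/2}}{(570\ {\rm GeV})^2},\qquad 
\sigma_e\equiv\frac{m_e^2c_e^2}{\pi}<3\times10^{-46}\,m_{100}\ {\rm cm^2}. \tag{9}
$$

This limit does not assume thermal production. It should be compared with other limits that cannot be tuned away:

- Solar capture gives $\sigma_e\lesssim4\times10^{-41}\,{\rm cm^2}$ at its most sensitive mass, and is stronger than electron-recoil searches between 4 and 100 GeV [14]. Equation (9) is below that value by $10^5$ at 100 GeV and by $10^4$ at 1 TeV. The solar limit does apply to lighter DM and to scalar couplings, which ours does not.
- LEP monophoton limits [9] end near $m=100$ GeV.

To include the relic density, let $G$ be the value of $c_e$ for which annihilation through the electron vector current alone gives $\Omega h^2=0.12$. Define

$$
\xi_e=c_e^2/G^2,\qquad \xi_q=9(c_u^2+c_d^2)/G^2. \tag{10}
$$

For a thermal relic these are the shares of annihilation through the electron and quark vector currents, provided that SM masses and running are neglected and that Higgs-current and dipole operators are absent. A coupling to electron number has $\xi_e=2/3$, and a coupling to total lepton number has $\xi_e=2/9$.

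One family has a bound with no free ratio. Suppose the DM annihilates through any combination of baryon number, lepton number and hypercharge. This describes a heavy $Z'$ coupled to $B$ and $L$ with arbitrary kinetic mixing. Appendix C shows that

$$
N\ge1.0\times10^{11}\,G^2/m_{100}\qquad\text{for every combination of }B,\ L,\ Y. \tag{11}
$$

## III. Fermionic dark matter $\chi$

### A. Relic abundance

For $j^\mu=\bar\chi\gamma^\mu\chi$ the annihilation is $s$-wave, with $\sigma v=G^2m^2/\pi$. The observed abundance requires $G^2m^2\simeq1.1\times10^{-8}\,{\rm GeV^{-2}}$ (Appendix A).

### B. Direct detection

Equation (8) becomes

$$
N\ge0.59\,\xi_e/m_{100}^3,\qquad N\ge360\,\xi_q/m_{100}^3. \tag{12}
$$

The quark term requires $m>410\,\xi_q^{1/3}$ GeV. The electron term guarantees a signal, but the present exposure is too small for it to exclude a thermal fermion above 100 GeV.

We can also find exactly which combinations of the six operators in Ref. [1] give neither coherent nor leading spin-dependent scattering. We use the notation of that paper.

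The spin-dependent quark couplings are proportional to $\alpha_{u\chi}+\alpha_{q\chi}$ and $\alpha_{d\chi}+\alpha_{q\chi}$. The map from these to the proton and neutron couplings has determinant $(\Delta_u-\Delta_d)(\Delta_u+\Delta_d+\Delta_s)\ne0$, where $\Delta_q$ are the proton spin fractions. Both sums must therefore vanish.

It follows that $c_u-c_d\propto\alpha_{\phi\chi}(1-2\sin^2\theta_W)$. Equation (6) then forces $\alpha_{\phi\chi}$ and all three quark coefficients to vanish. Finally, Eq. (7) requires

$$
c_e=\frac{\alpha_{e\chi}-\alpha_{\ell\chi}}{8\Lambda^2}=0.
$$

One direction out of six remains, $\alpha_{e\chi}=\alpha_{\ell\chi}$. It is the purely axial coupling to charged leptons.

## IV. Scalar dark matter $\varphi$

### A. Relic abundance

A real scalar has no number current, so we take $\varphi$ complex, with $j^\mu=i\varphi^\dagger\overleftrightarrow\partial^\mu\varphi$. The annihilation is $p$-wave, $\sigma v=G^2m^2v^2/6\pi$. A larger coupling is needed: $G^2m^2\simeq5.0\times10^{-7}\,{\rm GeV^{-2}}$.

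### B. Direct detection

The minimum signal grows in proportion:

$$
N\ge27\,\xi_e/m_{100}^3,\qquad N\ge1.6\times10^4\,\xi_q/m_{100}^3. \tag{13}
$$

A scalar heavier than 100 GeV must therefore satisfy

$$
m>175\,\xi_e^{1/3}\ {\rm GeV},\qquad m>1.4\,\xi_q^{1/3}\ {\rm TeV}. \tag{14}
$$

For a coupling to electron number, this excludes 100–150 GeV however the loop is tuned.

### C. Indirect and collider searches

Two-body annihilation in the halo is suppressed by $v^2\sim10^{-6}$, and these masses lie above the LEP threshold. The first limit in Eq. (14) thus covers a region that neither probe reaches.

## V. Vector dark matter $\mathcal Z$

For a complex vector we keep only the current operators, with $j^\mu=-i\mathcal Z_\nu^\dagger\overleftrightarrow\partial^\mu\mathcal Z^\nu$. The nonrelativistic amplitude is again Eq. (3), so Eqs. (6) and (7) hold. We make no claim about the full spin-one operator basis.

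At threshold the annihilation rate is one third of the scalar one, and $G^2m^2\simeq1.4\times10^{-6}\,{\rm GeV^{-2}}$. Hence

$$
N\ge75\,\xi_e/m_{100}^3,\qquad N\ge4.6\times10^4\,\xi_q/m_{100}^3. \tag{15}
$$

Equation (11) gives $N\ge14/m_{100}^3$. This excludes 100–140 GeV for every combination of $B$, $L$ and $Y$.

## VI. Conclusion

Interference among operators can weaken the limits of Ref. [1] and their loop-level successors, but only by a bounded amount when a vector coupling to quarks or charged leptons is present. For the electron coupling this gives Eq. (9), which holds for all values of the other coefficients under the stated flavor assumptions. Table I summarizes the consequences for thermal relics.

**Table I.** Results for $m\ge100$ GeV. The mass limits use $N_{\max}=5$.

| DM | Electron vector current | Quark vector currents | Minimum $N$ for any $B,L,Y$ |
|---|---|---|---|
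| $\chi$ | no exclusion yet | $m>410\,\xi_q^{1/3}$ GeV | $0.11/m_{100}^3$ |
| $\varphi$ | $m>175\,\xi_e^{1/3}$ GeV | $m>1.4\,\xi_q^{1/3}$ TeV | $5/m_{100}^3$ |
| $\mathcal Z$ | $m>245\,\xi_e^{1/3}$ GeV | $m>2.0\,\xi_q^{1/3}$ TeV | $14/m_{100}^3$ |

The theorem holds for any nuclear form factors with $\delta_1>0$ and for any velocity distribution. The numbers depend on the inputs of Appendix C and on $N_{\max}$. Purely axial SM currents, self-conjugate DM and inelastic DM are not constrained by this argument, so it does not exclude the effective model as a whole.

## Appendix A: Relic abundance and annihilation

Neglect SM masses. Relative to a Dirac fermion with the same coupling, a Weyl fermion contributes $1/2$ to the annihilation rate and a complex scalar contributes $1/4$. If the current operators of Eq. (1) supply all the annihilation, then

$$
G^2=\tfrac12\sum_{\rm Weyl}C_\psi^2+\tfrac12C_H^2, \tag{A1}
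$$

where the sum includes colors, weak components and generations. With $\beta=\sqrt{1-4m^2/s}$, the standard cross sections are

$$
\sigma_\chi=\frac{G^2(s+2m^2)}{12\pi\beta},\qquad
\sigma_\varphi=\frac{G^2s\beta}{12\pi},\qquad
\sigma_{\mathcal Z}=\frac{2+(s/2m^2-1)^2}{9}\,\sigma_\varphi .
$$

Write $\sigma v=a+bv^2$. Counting particles and antiparticles, the freeze-out formula [15] is

$$
\Omega h^2\simeq\frac{2\times1.04\times10^9\,{\rm GeV^{-1}}\,x_F}{M_{\rm Pl}\sqrt{g_*}\,(a+3b/x_F)} .
$$

For $x_F=23$ and $g_*=86$ it requires $a+3b/x_F=3.5\times10^{-9}\,{\rm GeV^{-2}}$. In the leading partial wave, $G^2m^2$ equals this number times $\pi$, $2\pi x_F$ and $6\pi x_F$ for $\chi$, $\varphi$ and $\mathcal Z$. We reduce the last value by about 10% to account for the polarization factor $1+v^2/3$. The freeze-out approximation is good to roughly 10%, which changes the mass limits by about 3%.

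## Appendix B: Dark matter direct detection

### 1. Reduction to the vector currents

Let $M_\pm$ be the elastic amplitudes for $D$ and $\bar D$, viewed as matrices in the DM and nuclear spins. Let ${\rm tr}$ be the trace normalized to ${\rm tr}\,1=1$. At each velocity and momentum transfer, two applications of Cauchy–Schwarz give

$$
\tfrac12\sum_\pm{\rm tr}\,M_\pm^\dagger M_\pm\ \ge\ \tfrac12\sum_\pm|{\rm tr}\,M_\pm|^2\ \ge\ \Big|\tfrac12\,{\rm tr}\,(M_+-M_-)\Big|^2 . \tag{B1}
$$

The left side determines the rate. Only DM bilinears that are odd under $D\leftrightarrow\bar D$ contribute to the right side. This extends the familiar absence of scalar–vector interference in a symmetric halo [16].

In the singlet bases up to dimension six [6], the odd operators are those containing $j^\mu$ and, for the fermion, the two hypercharge dipoles. The operators built from $\varphi^\dagger\varphi$, $\bar\chi\chi$, $\bar\chi i\gamma_5\chi$ or $\bar\chi\gamma^\mu\gamma_5\chi$ are even and drop out.

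Axial SM currents also drop out, since parity makes their spin-averaged nuclear matrix elements vanish. The electric dipole is traceless in the DM spin.

For the magnetic dipole, the Gordon identity reads

$$
\bar u'i\sigma^{\mu\nu}q_\nu u=2m\,\bar u'\gamma^\mu u-(p+p')^\mu\,\bar u'u .
$$

In the Breit frame the spatial part is traceless, and the time component is $4m^2-4E^2=-Q^2$. This cancels the photon pole and leaves a constant times $ZF_Q$, which shifts $c_Q$. The accompanying $Z$ exchange is smaller by $Q^2/m_Z^2$ and is of higher order in the velocity. Only the SM vector currents remain.

### 2. The amplitude and the rate

By definition, the quark currents give $c_QZF_Q+c_BAF_B$. No impulse approximation is involved.

A lepton current acquires a nuclear matrix element through vacuum polarization [8]. The nuclear charge $ZF_Q$ induces the lepton charge $\kappa\Pi_lZF_Q$, and hence the lepton number $-\kappa\Pi_lZF_Q$. Any subtraction constant multiplies $ZF_Q$ and is absorbed in $c_Q$. This gives Eqs. (3) and (4). Corrections to $L$ are of relative order $\alpha$ and $(Z\alpha)^2$. The form factor of the bound electrons is negligible at these momenta.

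This amplitude corresponds to $d\sigma/dQ^2=Z^2F_Q^2f_A^2/4\pi v^2$. With isotopic abundances $p_A$, Eq. (B1) therefore gives

$$
N\ge\frac{\mathcal E\rho Z^2}{2\pi m}\sum_Ap_A\int dt\;\epsilon\bar EF_Q^2\eta\,f_A^2\ \ge\ W\langle f^2\rangle. \tag{B2}
$$

### 3. Proof of the inequalities

Split the amplitude as

$$
f=(c_Q+c_B\langle r\rangle)+c_B(r-\bar r)+g,\qquad g=c_B(\bar r-\langle r\rangle)-L .
$$

The first term is constant. The second has zero isotope average at every $t$. The third depends only on $t$ and has zero mean. The three terms are thus orthogonal, and

$$
\langle f^2\rangle=(c_Q+c_B\langle r\rangle)^2+\delta_1^2c_B^2+\langle g^2\rangle. \tag{B3}
$$

Dropping the last term proves Eq. (6).

Next, the triangle inequality and Cauchy–Schwarz give

$$
\langle L^2\rangle^{1/2}\le\langle g^2\rangle^{1/2}+\delta_2|c_B|
\le\Big(1+\frac{\delta_2^2}{\delta_1^2}\Big)^{1/2}\big(\langle g^2\rangle+\delta_1^2c_B^2\big)^{1/2}.
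$$

Together with Eqs. (B2) and (B3), this proves the first inequality in Eq. (7).

For the second, the mean value theorem gives $|L(t)-L(t')|\ge\kappa c_*|t-t'|$. Squaring and averaging over independent $t$ and $t'$ yields $\langle L^2\rangle\ge\kappa^2c_*^2\,{\rm Var}(t)$.

If the right side of Eq. (6) vanishes, then $c_B=c_Q=0$. If $\langle L^2\rangle=0$, then $L$ vanishes on an interval, and by analyticity it vanishes on the whole cut $Q^2$ plane. For $4m_e^2<-Q^2<4m_\mu^2$ only $\Pi_e$ has a discontinuity, so $c_e=0$. The next two thresholds give $c_\mu=0$ and $c_\tau=0$. ∎

To bound $c_*$, put $w=z(1-z)$, so that

$$
\frac{d\Pi_l}{dt}=6\int_0^1dz\,\frac{w^2Q^2}{m_l^2+wQ^2}\ge0 .
$$

Since $6\int w\,dz=1$ and $6\int w^2dz=1/5$,

$$
1-\frac{6m_l^2}{Q^2}\le\frac{d\Pi_l}{dt}\le\frac{Q^2}{5m_l^2}.
$$

On our window the electron slope exceeds 0.998, while the muon and tau slopes are below 0.2 and 0.001. These are the values used in Sec. II.

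## Appendix C: Evaluation for xenon

### 1. Inputs

*Halo.* We use the standard truncated Maxwellian [17], with $\rho=0.3\,{\rm GeV/cm^3}$ and $(v_0,v_E,v_{\rm esc})=(238,250,544)$ km/s. For $v\le294$ km/s,

$$
\eta(v)=\frac{{\rm erf}[(v+v_E)/v_0]-{\rm erf}[(v-v_E)/v_0]-0.0128}{492\ {\rm km/s}} .
$$

We evaluate it at $v=Q/2\mu$, where $\mu=53.6$ GeV is the reduced mass for $m=100$ GeV and $^{124}$Xe. Heavier DM or a heavier isotope only increases $\eta$, so one weight serves for all $m\ge100$ GeV.

*Efficiency.* We let $\epsilon$ rise linearly in $t$ from 0.5 at $Q=37$ MeV to 0.8 at 62.3 MeV, and stay there up to 105 MeV. All other recoils are discarded. This model is intended to lie below the LZ acceptance.

*Nucleus.* Natural xenon has $Z=54$, $\bar m=122.3$ GeV, $\bar A=131.39$ and ${\rm Var}(A)=4.61$. We use Helm form factors [18],

$$
F=\frac{3j_1(QR)}{QR}\,e^{-Q^2(0.9\,{\rm fm})^2/2},
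$$

with $R_Q=5.85$ fm and

$$
R_B^2=R_Q^2+\tfrac53\big[1.2+0.06(A-\bar A)\big]\,{\rm fm^2}.
$$

This corresponds to a neutron skin of about 0.2 fm that grows by about 0.01 fm per neutron. Smaller values strengthen the bound. We linearize $r_A$ in $A-\bar A$.

**Table II.** Values at equal steps $\Delta t=0.2608$. The units of $\eta$ are $10^{-3}$ s/km, and those of $h=\epsilon\bar EF_Q^2\eta$ are $10^{-3}$ keV s/km.

| $Q$ (MeV) | $\bar E$ (keV) | $\epsilon$ | $F_Q^2$ | $\eta$ | $h$ | $Z\bar r$ | $Z\,\partial r/\partial A$ |
|---|---|---|---|---|---|---|---|
| 37.0 | 5.60 | 0.500 | 0.761 | 3.18 | 6.78 | 130.43 | 0.945 |
| 42.2 | 7.26 | 0.575 | 0.700 | 3.10 | 9.06 | 130.14 | 0.928 |
| 48.0 | 9.43 | 0.650 | 0.628 | 2.99 | 11.50 | 129.74 | 0.905 |
| 54.7 | 12.24 | 0.725 | 0.543 | 2.86 | 13.76 | 129.21 | 0.875 |
| 62.3 | 15.88 | 0.800 | 0.449 | 2.69 | 15.32 | 128.49 | 0.834 |
| 71.0 | 20.62 | 0.800 | 0.348 | 2.48 | 14.20 | 127.49 | 0.777 |
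| 80.9 | 26.76 | 0.800 | 0.246 | 2.22 | 11.72 | 126.06 | 0.697 |
| 92.2 | 34.73 | 0.800 | 0.153 | 1.92 | 8.18 | 123.93 | 0.577 |
| 105.0 | 45.07 | 0.800 | 0.0776 | 1.59 | 4.44 | 120.48 | 0.385 |

Applying Simpson's rule to Table II by hand gives

$$
\int h\,dt=0.0234\ {\rm keV\,s/km},\qquad {\rm Var}(t)=0.277,\qquad \langle r\rangle=2.37,
$$

$$
Z^2\delta_1^2=3.03,\qquad Z^2\delta_2^2=4.67 .
$$

Using only every second row changes these values by less than 3%. We round the last two to 3.0 and 4.7, which weakens the bounds. For $\mathcal E=4.2$ tonne-years, rounding down, $W=8.4\times10^{18}\,{\rm GeV^4}/m_{100}$.

### 2. Bounds

With $\kappa=7.74\times10^{-4}$, Eq. (7) gives the first part of Eq. (8).

For the second part, put $n=N/W$ and note that $9(c_u^2+c_d^2)=(2c_Q+c_B)^2+(c_Q-c_B)^2$. Applying Cauchy–Schwarz and Eq. (6) to each square gives

$$
9(c_u^2+c_d^2)\le n\Big[5+\frac{(2\langle r\rangle-1)^2+(\langle r\rangle+1)^2}{\delta_1^2}\Big]\le2.5\times10^4\,n .
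$$

For Eq. (11), take the SM current to be $z_BJ_B+z_LJ_L+z_YJ_Y$. Equation (2) gives $c_B=z_B$, $c_Q=z_Y\cos^2\theta_W$ and $c_e=z_L-c_Q$. We neglect the running between $2m$ and the recoil scale, which shifts these relations by a few percent of $z_L$. The theorem implies

$$
|c_e|\le3940\sqrt n,\qquad |c_Q|\le74\sqrt n,\qquad |c_B|\le32\sqrt n .
$$

In the norm (A1), the currents $J_L$, $J_B$ and $J_Y$ have squared lengths $9/2$, $2$ and $41/8$. The triangle inequality then gives

$$
G\le\sqrt{\tfrac92}\,\big(|c_e|+|c_Q|\big)+\sqrt2\,|c_B|+\sqrt{\tfrac{41}8}\,\frac{|c_Q|}{\cos^2\theta_W}\le8800\sqrt n ,
$$

which implies Eq. (11).

Finally, we calibrate $N_{\max}$. An isoscalar cross section of $2.2\times10^{-48}\,{\rm cm^2}$ at $m=40$ GeV corresponds to $c_B^2=2.1\times10^{-20}\,{\rm GeV^{-4}}$. At this mass the tabulated $\eta$ overestimates the true one. The count in our acceptance is therefore at most $Wc_B^2\langle r^2\rangle\simeq2.5$.
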